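\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{booktabs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline{\partial}}
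\newcommand{\Ah}{\widehat{A}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\JH}[1]{\mathcal{M}\mathrm{J}^{\mathrm{H},#1}}
\newcommand{\Jc}[1]{\mathcal{M}\mathrm{J}^{\mathrm{c},#1}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\title[Zwegers's $\widehat{\mu}$-function in every degree]{Zwegers's $\widehat{\mu}$-function and the theta-like decomposition\\ in every Siegel degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zwegers's $\widehat{\mu}$-function, and the theta-like decomposition that rests on it, belong to the group $\SL_2$. We construct both for $\Sp_{2g}$ and every $g$. In degree $g$ the $\widehat{\mu}$-function becomes an explicit differential form of type $(0,g-1)$, and we prove that no smaller type is possible. As an application, we show that $g$-fold Mordell integrals with an arbitrary period matrix are periods of a non-trivial $g$-cocycle of a Siegel modular group, and that this cocycle becomes a coboundary once a single theta constant is allowed as denominator.
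\end{abstract}

\maketitle

\section{Introduction}

The modern theory of mock modular forms began with one function. Zwegers~\cite{Zwe} completed an Appell-Lerch sum to a real-analytic Jacobi form $\muh$, and thereby explained why Mordell integrals occur in the transformation laws of Ramanujan's mock theta functions. Functions of this kind also govern Donaldson invariants~\cite{MO} and black hole degeneracies~\cite{DMZ}. Bringmann, Raum, and Richter~\cite{BRR} identified the space in which $\muh$ lives, that of Heisenberg harmonic (H-harmonic) Maass-Jacobi forms with singularities. Their \emph{theta-like decomposition} says that in negative index the $\muh$-functions take over the role of the classical theta series. They asked what this decomposition means in terms of representation theory.

The theory has since been extended to many elliptic variables and to higher depth (see for example \cite{WR1, ABMP, CM}), with the modular variable remaining in the upper half plane. For symplectic groups of higher degree, there are real-analytic theta series of indefinite lattices~\cite{KM, Roe}, and Westerholt-Raum~\cite{WR2} proved the existence of harmonic weak Siegel-Maass forms of degree two. To our knowledge, no analog of $\muh$ or of the theta-like decomposition was known in any degree $g\geq 2$.

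In this paper, we provide both for all $g$. A negative line bundle on an abelian variety of dimension $g$ has cohomology only in degree $g$. This suggests that the shadow of $\muh$ should be a $(0,g)$-form, and hence that $\muh$ should be a $(0,g-1)$-form. We now state our results precisely.

Let $\HH_g$ be the Siegel upper half space, let $\Gamma$ be a subgroup of finite index in $\Mp_{2g}(\Z)$, let $k\in\frac12\Z$, and let $m$ be a positive integer. In \eqref{eq:delta} we define a covariant operator $\delta$, such that $\delta\db$ is the Heisenberg Laplace operator of~\cite{BRR} when $g=1$. We write $\JH{q}_{k,-m}$ for the space of $(0,q)$-forms $\phi$ with singularities on $\HH_g\times\C^g$ that transform like Jacobi forms of weight $k$ and index $-m$ for $\Gamma$, and whose \emph{shadow} $\db\phi$ is smooth and annihilated by $\delta$ (see Definition~\ref{def:H}). The subspace $\Jc{q}_{k,-m}$ of $\db$-closed forms replaces the meromorphic Jacobi forms. Table~\ref{tab:dictionary} compares degree one with degree $g$.

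\begin{table}[ht]
\begin{tabular}{lll}
\toprule
 & degree $1$ & degree $g$\\
\midrule
$\muh$ & function & $(0,g-1)$-form\\
local singularity & Cauchy kernel & Bochner-Martinelli kernel\\
shadow & unary theta series & theta form of type $(0,g)$\\
obstruction to modularity & $1$-cocycle & $g$-cocycle\\
period & Mordell integral & $g$-fold Mordell integral\\
\bottomrule
\end{tabular}
\vspace{1ex}
\caption{Zwegers's theory in degree $1$ and in degree $g$}
\label{tab:dictionary}
\end{table}

Our first theorem shows that differential forms and singularities are both unavoidable.

\begin{theorem}\label{thm:structure}
\
\begin{enumerate}[(1)]
\item If $q<g-1$, then $\JH{q}_{k,-m}=\Jc{q}_{k,-m}$. In particular, if $g\geq2$, then every H-harmonic function of negative index is holomorphic away from its singularities.
\item Every element of $\JH{g-1}_{k,-m}$ without singularities is $\db$-closed.
\item The condition $\delta\db\phi=0$ is only a normalization. That is, if $q\leq g-1$ and $\phi$ satisfies the other conditions that define $\JH{q}_{k,-m}$, then $\phi-\chi\in\JH{q}_{k,-m}$ for some invariant form $\chi$ without singularities.
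\end{enumerate}
\end{theorem}

The heart of the paper is the construction of a completed Appell-Lerch sum of degree $g$. Let $\theta_{m,l}$, for $l\in(\Z/2m\Z)^g$, be the theta series in \eqref{eq:theta}.

\begin{theorem}\label{thm:appell}
The series \eqref{eq:A} defines a $(0,g-1)$-form $\Ah_m(\tau,w,z)$ on $\HH_g\times\C^g\times\C^g$, which is real-analytic for $w-z\notin\tau\Z^g+\Z^g$. It transforms under the full Jacobi group with weight $1$, index $m$ in $w$, and index $-m$ in $z$. Moreover,
\begin{equation}\label{eq:shadow}
\db\Ah_m(\tau,w,z)=\sum_{l}\theta_{m,l}(\tau,w)\,\Theta_{m,l}(\tau,z),
\end{equation}
where the $\Theta_{m,l}$ are the real-analytic $(0,g)$-forms in \eqref{eq:Theta}.
\end{theorem}

\begin{example}
\
\begin{enumerate}[(1)]
\item If $g=1$, then $\Ah_m$ is Zwegers's completed Appell-Lerch sum of index $m$ (see Remark~\ref{rem:g1}).
\item The form $\Ah_m(\tau,0,z)$ lies in $\JH{g-1}_{1,-m}$ and is not closed. For each $\tau$, its singularities are the isolated points $z\in\tau\Z^g+\Z^g$.
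\end{enumerate}
\end{example}

Dividing $\Ah_m$ by theta functions produces forms $\muh_{m,l}$ of weight $\frac12$ and index $-m$, defined in \eqref{eq:mu}. Let $M_{k-\frac12,\rho_m}$ be the space of holomorphic vector-valued Siegel modular forms for $\Gamma$ of weight $k-\frac12$ and of the same type $\rho_m$ as $(\theta_{m,l})_l$. We impose no condition at the cusps. For $g\geq 2$ this space is finite-dimensional by Koecher's principle.

\begin{theorem}\label{thm:decomposition}
For every $g\geq1$, the map
\[
(h_l)_l\longmapsto\sum_l h_l\,\muh_{m,l}
\]
induces an isomorphism from $M_{k-\frac12,\rho_m}$ onto $\JH{g-1}_{k,-m}/\Jc{g-1}_{k,-m}$.
\end{theorem}

For $g=1$ this is the theta-like decomposition of~\cite{BRR}, apart from the growth condition and the choice of $\muh_{m,l}$. The proof also gives an answer to the question raised there. The representation $\widetilde\pi\otimes\pi_{\rm SW}^{-m}$ of Berndt and Schmidt~\cite{BS} is carried by the shadow, where it occurs in Dolbeault cohomology of degree $g$, and the theta-like decomposition lifts it through a boundary map (see Corollary~\ref{cor:dolbeault} and Remark~\ref{rem:rep}).

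Our last result involves only holomorphic functions. In degree one, Mordell integrals form a cocycle with values in functions that continue across the real line. This cocycle is not a coboundary in such functions, but it is the coboundary of a mock theta function. We prove the same in degree $g$. Write $e(x):=e^{2\pi ix}$ and $\tau[u]:=u^\T\tau u$, and put $\Wedge(\omega):=\omega_1\wedge\dots\wedge\omega_g$ for a vector $\omega$ of $1$-forms. Let $a,b\in\Q^g$ have entries in $(0,1)$. For $\tau\in\HH_g$, and $\sigma$ in the lower half space $\HH_g^-$, define a $g$-form in $\sigma$ by
\begin{equation}\label{eq:E}
\cE(\tau,\sigma):=i^g\sum_{n\in a+\Z^g}e\big(-\sigma[n]-(n-a)^\T b\big)\int_{\R^g}e\big((\tau-\sigma)[u]\big)\,\Wedge\big(d\sigma\,(n+iu)\big)\,du.
\end{equation}
Fix $\sigma_0\in\HH_g^-$, and let $c(\gamma_0,\dots,\gamma_g)$ be the integral of $\cE$ over the geodesic simplex with vertices $\gamma_j\sigma_0$. Let $\cO$ be the space of holomorphic functions on $\HH_g$ with the action of weight $\frac12$. Let $\cO^\omega$ consist of those $f\in\cO$ all of whose translates under $\Mp_{2g}(\R)$ continue holomorphically to a neighborhood of $\{\mathrm{Im}\,\tau\geq0\}$. Finally, set $\vartheta(\tau):=\sum_{n\in\Z^g}e(\tau[n])$.

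\begin{theorem}\label{thm:mordell}
Let $\Gamma$ be a sufficiently small subgroup of finite index in $\Mp_{2g}(\Z)$.
\begin{enumerate}[(1)]
\item The integral of $\cE$ over $\sigma=-i\,\diag(t_1,\dots,t_g)$, $t\in\R_{>0}^g$, is the Mordell integral
\[
\int_{\R^g}e(\tau[u])\prod_{j=1}^g\frac{e\big((b_j-\frac12)(a_j-iu_j)\big)}{2\sin\pi(a_j-iu_j)}\;du .
\]
\item The cochain $c$ is a cocycle with values in $\cO^\omega$, and its class in $H^g(\Gamma,\cO^\omega)$ is not zero.
\item The image of this class in $H^g(\Gamma,\vartheta^{-1}\cO)$ is zero.
\end{enumerate}
\end{theorem}

If all $a_j$ and $b_j$ equal $\frac12$, then the product in (1) is $\prod_j(2\cosh\pi u_j)^{-1}$. Two-fold Mordell integrals, with $\tau$ a multiple of a fixed matrix, were written as iterated Eichler integrals for $\SL_2$ by Bringmann, Kaszian, and Milas~\cite{BKM}. For $g=1$, part (1) goes back to Zwegers~\cite[Theorem~1.16]{Zwe}, and (2) belongs to the theory of Bruggeman, Choie, and Diamantis~\cite{BCD}. We do not know whether the denominator $\vartheta$ in (3) can be removed when $g\geq3$ (see Remark~\ref{rem:last}).

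Several earlier ideas enter the construction. Our kernel has the shape of the weighted integral kernels of Berndtsson and Andersson~\cite{BA}. The point is that the weight can be chosen equivariantly for the Jacobi group, so that \eqref{eq:shadow} also holds in the direction of $\tau$. In degree one, lattice sums for completed Appell-Lerch functions were found by Ashok and Troost~\cite{AT} and by Eguchi and Sugawara~\cite{ES}, and Bouaziz~\cite{Bou} interpreted the completion by means of Dolbeault representatives. Zharkov~\cite{Zha} studied theta functions as higher cohomology classes. The forms $\Theta_{m,l}$ are relatives of the theta forms of Kudla and Millson~\cite{KM}, and $\Ah_m$ may be compared with Levin's polylogarithmic currents~\cite{Lev}, which have index zero.

In Section~\ref{sec:operators}, we set up the Jacobi group and the operator $\delta$. In Section~\ref{sec:H}, we define H-harmonic forms of degree $g$ and prove Theorem~\ref{thm:structure}. Section~\ref{sec:appell} contains the proof of Theorem~\ref{thm:appell}, and Section~\ref{sec:decomposition} that of Theorem~\ref{thm:decomposition}. Theorem~\ref{thm:mordell} is proved in Section~\ref{sec:mordell}.

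\section{Differential operators for the Jacobi group of degree $g$}
\label{sec:operators}

We write $\tau=x+iy\in\HH_g$, regard $z\in\C^g$ as a column, and put $a(z):=y^{-1}\mathrm{Im}\,z$. An element $\gamma\in\Mp_{2g}(\R)$ is a matrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2g}(\R)$ together with a holomorphic square root of $\det J$, where $J:=C\tau+D$. It acts by $\gamma(\tau,z)=((A\tau+B)J^{-1},J^{-\T}z)$. A pair $X=(\lambda,\nu)\in\Z^{2g}$ acts by $X(\tau,z)=(\tau,z+\tau\lambda+\nu)$. In this section the index $m$ may have either sign. For a $(0,q)$-form $\phi$ on $\HH_g\times\C^g$, set
\begin{align*}
\phi|_{k,m}\gamma&:=\sqrt{\det J}^{\,-2k}\,e\big(-m\,(J^{-1}C)[z]\big)\,\gamma^*\phi,\\
\phi|_mX&:=e\big(m\tau[\lambda]+2m\lambda^\T z\big)\,X^*\phi .
\end{align*}
This is an action of $\Gamma^{\rm J}:=\Gamma\ltimes\Z^{2g}$, and it commutes with $\db$. We call $\phi$ \emph{elliptic of index $m$} if it is invariant under $\Z^{2g}$. The matrix $J^{-1}C$ is symmetric, and
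\begin{equation}\label{eq:ay}
\gamma^*a(z)=Ja(z)-Cz,\qquad \gamma^*y^{-1}=Jy^{-1}\ov J^{\T},\qquad X^*a(z)=a(z)+\lambda .
\end{equation}
For the first formula, note that $\gamma$ sends the point $\tau a+b$ with $a,b\in\R^g$ to the point with real coordinates $(Da-Cb,\,Ab-Ba)$.

For $m>0$ and $l\in(\Z/2m\Z)^g$, let
\begin{equation}\label{eq:theta}
\theta_{m,l}(\tau,z):=\sum_{r\equiv l\ ({\rm mod}\ 2m)}e\Big(\frac{\tau[r]}{4m}+r^\T z\Big).
\end{equation}
We use two classical facts (see \cite{Zie}). For each $\tau$, the $\theta_{m,l}$ form a basis of the entire functions of $z$ that are elliptic of index $m$. The column $\theta_m:=(\theta_{m,l})_l$ satisfies $\theta_m|_{\frac12,m}\gamma=\rho_m(\gamma)\theta_m$, where $\rho_m$ is a representation of $\Mp_{2g}(\Z)$ with finite image. We write $\check\rho_m:=\rho_m^{-\T}$ for its dual.

Let $\iota_j$ be contraction with $\partial_{\ov z_j}$, and let $W_m:=\exp(-4\pi m\,y[a(z)])$. Define
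\begin{equation}\label{eq:delta}
\nabla_j:=W_m^{-1}\circ\partial_{z_j}\circ W_m=\partial_{z_j}+4\pi im\,a_j(z),
\qquad
\delta:=\sum_{j,j'}y_{jj'}\,\iota_j\nabla_{j'} .
\end{equation}
Here $\nabla_j$ acts on the coefficients of a form with respect to $d\ov\tau$ and $d\ov z$. If $g=1$, then $\delta\db$ acts on functions as $y\nabla\partial_{\ov z}$, which is the operator $\Delta^{\rm H}_m$ of~\cite{BRR}.

\begin{proposition}\label{prop:delta}
The operator $\delta$ commutes with the action of $\Gamma^{\rm J}$, and $\delta^2=0$.
\end{proposition}

\begin{proof}
The function $(\det y)^kW_m$ is an invariant metric for the action of weight $k$ and index $m$. Hence, on functions, $\nabla$ transforms like $\partial_z$. Group elements change the frame $d\ov\tau,d\ov z$ by a matrix with antiholomorphic entries, and these commute with $\nabla$. The tensor $\sum y_{jj'}\,\partial_{\ov z_j}\otimes\partial_{z_{j'}}$ is invariant by \eqref{eq:ay}. This proves the first claim. The second holds because the $\nabla_j$ commute and the $\iota_j$ anticommute.
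\end{proof}

\section{H-harmonic Maass-Jacobi forms of degree $g$}
\label{sec:H}

From now on $m>0$, and $\nabla$ and $\delta$ are taken with index $-m$. We call a closed analytic subset of $\HH_g\times\C^g$ \emph{horizontal} if it contains no fiber $\{\tau\}\times\C^g$. A \emph{form with singularities} is a smooth form on the complement of a horizontal set. Two such forms are identified if they agree outside a horizontal set.

\begin{definition}[H-harmonic Maass-Jacobi forms]\label{def:H}
The space $\JH{q}_{k,-m}$ consists of the $(0,q)$-forms $\phi$ with singularities that have the following properties:
\begin{enumerate}[(1)]
\item The form $\phi$ is invariant under the action of $\Gamma^{\rm J}$ of weight $k$ and index $-m$.
\item The form $\db\phi$ extends smoothly to $\HH_g\times\C^g$.
\item We have $\delta\db\phi=0$.
\end{enumerate}
We write $\Jc{q}_{k,-m}$ for the subspace on which $\db$ vanishes.
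\end{definition}

\begin{remark}
For $g=1$ and $q=0$, the forms in the theta-like decomposition of~\cite{BRR} satisfy these conditions. We need no Casimir equation and no hypothesis on the type of the singularities. The forms $\Ah_m$ and $\muh_{m,l}$ below are locally quotients of a real-analytic form by a real-analytic function, as in~\cite{BRR}.
\end{remark}

We first work on a single fiber. Let $\db_z:=\sum_jd\ov z_j\wedge\partial_{\ov z_j}$ and $\square_z:=\delta\db_z+\db_z\delta$.

\begin{lemma}\label{lem:fiber}
Fix $\tau$, and consider smooth $(0,p)$-forms $\beta$ on $\C^g$ that are elliptic of index $-m$.
\begin{enumerate}[(1)]
\item If $p<g$, then $\square_z$ is bijective on these forms.
\item If $p=g$ and $\delta\beta=0$, then $\beta$ is a linear combination of the forms $W_m\,\ov{\theta_{m,l}}\,\Wedge(d\ov z)$. If, in addition, $\beta$ is the image of an elliptic form under $\db_z$, then $\beta=0$.
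\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\partial_{\ov z_j},\nabla_{j'}]=2\pi m\,(y^{-1})_{jj'}$, and $\sum_j\iota_j(d\ov z_j\wedge\beta)=(g-p)\beta$. Therefore $\square_z$ acts on each coefficient of $\beta$ as
\[
\sum_{j,j'}y_{jj'}\,\partial_{\ov z_j}\nabla_{j'}-2\pi m(g-p).
\]
With respect to the inner product $\int f_1\ov{f_2}\,W_{-m}$ on $\C^g/(\tau\Z^g+\Z^g)$, the adjoint of $\partial_{\ov z_j}$ is $-\nabla_j$. Thus $\square_z$ is a self-adjoint elliptic operator bounded above by $-2\pi m(g-p)$, which gives (1).

If $\beta=f\,\Wedge(d\ov z)$, then $\delta\beta=0$ means that $\nabla_jf=0$ for all $j$. In that case $W_{-m}\ov f$ is holomorphic and elliptic of index $m$, so it is a combination of the $\theta_{m,l}$. Also, $f$ is orthogonal to the image of every $\partial_{\ov z_j}$. This proves (2).
\end{proof}

Write a $(0,p)$-form on $\HH_g\times\C^g$ as $\alpha=\sum_I\alpha_I\wedge d\ov\tau_I$. Here $d\ov\tau_I$ runs through the monomials in the $d\ov\tau_{jj'}$ with $j\leq j'$, and $\alpha_I$ involves only $d\ov z$. Suppose that $\alpha$ is elliptic and that $\alpha_I=0$ whenever $|I|<s$. Since $X^*d\ov z=d\ov z+d\ov\tau\,\lambda$, the $\alpha_I$ with $|I|=s$ are then elliptic on each fiber, and
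\begin{equation}\label{eq:leading}
(\db\alpha)_I=\db_z\alpha_I,\qquad(\delta\alpha)_I=\delta\alpha_I\qquad(|I|=s).
\end{equation}

\begin{proposition}\label{prop:vanishing}
Let $\alpha$ be a smooth $(0,p)$-form, elliptic of index $-m$, with $\db\alpha=\delta\alpha=0$. If $p<g$, or if $p=g$ and $\alpha_\emptyset=0$, then $\alpha=0$.
\end{proposition}

\begin{proof}
Otherwise, choose $\alpha_I\neq0$ with $|I|$ minimal. Its degree is less than $g$, and $\square_z\alpha_I=0$ by \eqref{eq:leading}. This contradicts Lemma~\ref{lem:fiber}~(1).
\end{proof}

\begin{proposition}\label{prop:gauge}
Let $\alpha$ be a smooth, $\db$-closed, $\Gamma^{\rm J}$-invariant $(0,p)$-form of weight $k$ and index $-m$, where $1\leq p\leq g$. Then $\delta(\alpha-\db\chi)=0$ for some smooth invariant form $\chi$.
\end{proposition}

\begin{proof}
The operator $\square:=\delta\db+\db\delta$ commutes with $\delta$ and with $\Gamma^{\rm J}$ by Proposition~\ref{prop:delta}, and
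\[
\square=\square_z+\sum_{j\leq j'}d\ov\tau_{jj'}\wedge[\partial_{\ov\tau_{jj'}},\delta].
\]
The second term is a first order operator along the fibers, and it raises $|I|$. Hence $\square$ is a smooth family, parametrized by $\tau$, of elliptic operators on vector bundles over compact tori. It is triangular with respect to $|I|$, with diagonal entries $\square_z$. By Lemma~\ref{lem:fiber}~(1), it is invertible on forms of degree less than $g$, and its inverse then depends smoothly on $\tau$. The form $\chi:=\square^{-1}\delta\alpha$ is therefore smooth and invariant. From $\square\delta\chi=\delta^2\alpha=0$ we obtain $\delta\chi=0$, and so $\delta\db\chi=\square\chi=\delta\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\alpha:=\db\phi$, which is smooth and closed. Part (1) follows from Proposition~\ref{prop:vanishing}. In (2), we have $\alpha_\emptyset=\db_z\phi_\emptyset$ and $\delta\alpha_\emptyset=0$. Thus $\alpha_\emptyset=0$ by Lemma~\ref{lem:fiber}~(2), and Proposition~\ref{prop:vanishing} applies again. Part (3) follows from Proposition~\ref{prop:gauge}.
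\end{proof}

\section{Appell-Lerch forms with singularities}
\label{sec:appell}

In this section, we prove Theorem~\ref{thm:appell}. We work with two elliptic variables, $w$ of index $m$ and $z$ of index $-m$, and with a real parameter $t\geq1$. Put
\[
\zeta:=w-z,\qquad|\zeta|^2:=\ov\zeta^{\T}y^{-1}\zeta,\qquad\eta:=\tfrac1{2i}\,y^{-1}\ov\zeta,\qquad\xi:=a(w)+a(z)+t\eta .
\]
Let $\cD:=\db+dt\wedge\partial_t$, where $\db$ is taken in all of $\tau$, $w$, and $z$. Our basic object is the $g$-form
\begin{equation}\label{eq:Omega}
\Omega:=m^g\,E\;\Wedge(\cD\xi),\qquad\text{where}\quad E:=e\big(-m\,\xi^\T\zeta\big).
\end{equation}

\begin{proposition}\label{prop:Omega}
We have $\cD\Omega=0$. The form $\Omega$ is invariant under $\Mp_{2g}(\R)$, acting with weight $1$ and indices $m$ and $-m$, and under simultaneous translation of $w$ and $z$ by $\Z^{2g}$.
\end{proposition}

\begin{proof}
Since $\zeta$ is holomorphic, $\cD E=-2\pi im\,E\sum_j\zeta_j\,\cD\xi_j$. The product of this with $\Wedge(\cD\xi)$ vanishes, so $\cD\Omega=0$.

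By \eqref{eq:ay}, we have $\gamma^*\zeta=J^{-\T}\zeta$, $\gamma^*\eta=J\eta$, and
\[
\gamma^*\xi=J\xi-C(w+z).
\]
The coefficients of this affine substitution are holomorphic. Hence $\gamma^*\cD\xi=J\,\cD\xi$, and $\Wedge(\cD\xi)$ is multiplied by $\det J$. Since $J^{-1}C$ is symmetric,
\[
\gamma^*E=E\cdot e\big(m\,(J^{-1}C)[w]-m\,(J^{-1}C)[z]\big),
\]
which gives the invariance under $\gamma$. A simultaneous translation fixes $\zeta$ and adds $2\lambda$ to $\xi$. It multiplies $\Omega$ by $e(-2m\lambda^\T\zeta)$, and this cancels the factors of automorphy.
\end{proof}

Write $\Omega=P(t)+dt\wedge Q(t)$. The equation $\cD\Omega=0$ says that $\db P(t)=0$ and $\partial_tP(t)=\db Q(t)$. Moreover,
\begin{equation}\label{eq:absE}
|E|=\exp\big(2\pi m\,y[a(w)]-2\pi m\,y[a(z)]-\pi mt\,|\zeta|^2\big).
\end{equation}
For $\zeta\neq0$ we may therefore define
\begin{equation}\label{eq:K}
K:=-\int_1^\infty Q(t)\,dt,\qquad\text{and then}\qquad\db K=P(1).
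\end{equation}
The integral is elementary. Let $\xi^0$ and $E^0$ be the values of $\xi$ and $E$ at $t=1$, and expand $\bigwedge_{j'\neq j}(\db\xi^0_{j'}+s\,\db\eta_{j'})=\sum_ps^pB_{j,p}$. Then
\[
K=-m^gE^0\sum_{p=0}^{g-1}\frac{p!}{(\pi m|\zeta|^2)^{p+1}}\sum_{j=1}^g(-1)^{j-1}\eta_j\,B_{j,p}.
\]
On a fiber, the term with $p=g-1$ is a constant multiple of $E^0$ times the Bochner-Martinelli kernel. Letting $\Z^{2g}$ act on $w$ alone, we define
\begin{equation}\label{eq:A}
\Ah_m:=\sum_{X\in\Z^{2g}}K|_mX .
\end{equation}
The shadow of $\Ah_m$ will be expressed by the forms
\begin{multline}\label{eq:Theta}
\Theta_{m,l}:=(2im)^g\sum_{r\equiv l\ ({\rm mod}\ 2m)}e\Big(-\frac{\tau[r]}{4m}-r^\T z\Big)\,e^{-4\pi m\,y[n]}\\
\times\int_{\R^g}e^{-4\pi m\,y[u]}\;\Wedge\Big(d\ov z-d\ov\tau\,a(z)+\tfrac12\,d\ov\tau\,(n+iu)\Big)\,du,
\end{multline}
where $n:=a(z)+\frac r{2m}$. Their parts without $d\ov\tau$ are
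\begin{equation}\label{eq:vertical}
(\Theta_{m,l})_\emptyset=i^gm^{\frac g2}(\det y)^{-\frac12}\,W_m\,\ov{\theta_{m,l}}\;\Wedge(d\ov z).
\end{equation}
In particular, the $\Theta_{m,l}$ are linearly independent over the functions of $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:appell}]
By \eqref{eq:absE}, the term of \eqref{eq:A} with index $(\lambda,\nu)$ is bounded by a polynomial in $\lambda$ and $\nu$ times $\exp(-\pi m|\zeta+\tau\lambda+\nu|^2)$, locally uniformly off the singular set. A Gaussian bound persists on small complex neighborhoods of the real coordinates. Hence the series is real-analytic and may be differentiated termwise. It is elliptic in $w$ by construction. By Proposition~\ref{prop:Omega}, it is also invariant under simultaneous translations, and under $\Mp_{2g}(\Z)$, which normalizes $\Z^{2g}$.

The reason for stopping at $t=1$ in \eqref{eq:K} is that
\[
\xi^0=(\tau-\ov\tau)^{-1}(w+z-2\ov z)
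\]
is holomorphic in $w$. We have $\db\xi^0=(\tau-\ov\tau)^{-1}(d\ov\tau\,\xi^0-2\,d\ov z)$, and so
\begin{equation}\label{eq:P}
P(1)=\frac{(im)^g}{\det y}\,E^0\;\Wedge\big(d\ov z-\tfrac12\,d\ov\tau\,\xi^0\big).
\end{equation}
Thus $\db\Ah_m=\sum_XP(1)|_mX$ does not involve $d\ov w$, and its coefficients are entire and elliptic of index $m$ in $w$. It is therefore a combination of the $\theta_{m,l}(\tau,w)$. Unfolding the $l$-th Fourier coefficient in $w$, with $r=l-2m\lambda$, shows that the coefficient of $\theta_{m,l}$ is
\begin{equation}\label{eq:unfold}
\sum_{r\equiv l\ ({\rm mod}\ 2m)}e\Big(-\frac{\tau[r]}{4m}\Big)\int_{\R^g}P(1)\,e(-r^\T w)\,dw .
\end{equation}
The integrand is entire and has Gaussian decay on horizontal planes, so we may move the contour to $w=z+2y(u-in)$ with $u\in\R^g$. There $\xi^0=2a(z)-n-iu$ and $dw=2^g\det y\;du$. Furthermore, $m\xi^0+r=m(n-iu)$ and $\zeta=-2iy(n+iu)$, so that
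\[
E^0\,e(-r^\T w)=e(-r^\T z)\,e\big(-(m\xi^0+r)^\T\zeta\big)=e(-r^\T z)\,e^{-4\pi m(y[n]+y[u])}.
\]
Hence \eqref{eq:unfold} equals \eqref{eq:Theta}.
\end{proof}

\begin{proposition}\label{prop:Theta}
The column $\Theta_m:=(\Theta_{m,l})_l$ is elliptic of index $-m$. It satisfies $\db\Theta_m=\delta\Theta_m=0$, and $\Theta_m|_{\frac12,-m}\gamma=\check\rho_m(\gamma)\Theta_m$ for $\gamma\in\Mp_{2g}(\Z)$.
\end{proposition}

\begin{proof}
All claims except $\delta\Theta_m=0$ follow from Theorem~\ref{thm:appell} and the linear independence of the $\theta_{m,l}$. For the remaining one, it suffices to show that $\delta P(1)=0$, where $\delta$ acts in the variable $z$. We have $\partial_{z_j}E^0=4\pi im\,a_j(z)E^0$, that is, $\nabla_jE^0=0$. Let $\omega$ be the exterior product in \eqref{eq:P}. Since $\sum_{j'}y_{jj'}\partial_{z_{j'}}\xi^0$ is $\frac1{2i}$ times the $j$-th unit vector,
\[
\sum_{j'}y_{jj'}\,\partial_{z_{j'}}\omega=-\frac1{4i}\sum_{j'}d\ov\tau_{jj'}\wedge\iota_{j'}\omega .
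\]
Thus $\delta P(1)$ is a multiple of $\sum_{j,j'}d\ov\tau_{jj'}\wedge\iota_j\iota_{j'}\omega$, which vanishes because $d\ov\tau$ is symmetric.
\end{proof}

\begin{remark}\label{rem:g1}
If $g=1$, then $K=-E^0/(2\pi i\zeta)$, and $\Ah_m$ equals the function
\[
\sum_{\lambda\in\Z}\frac{e(m\lambda^2\tau+2m\lambda w)}{1-e(\lambda\tau+w-z)}
-\frac12\sum_{r\in\Z}\Big(\mathrm{sgn}\big(r+\tfrac12\big)-\mathrm{erf}\big(2n\sqrt{\pi my}\,\big)\Big)\,e\Big(-\frac{r^2\tau}{4m}-rz\Big)\,\theta_{m,r}(\tau,w)
\]
of \cite[Chapter~3]{Zwe}. Indeed, both are elliptic of index $-m$ in $z$. They have the same poles, and by \eqref{eq:vertical} the same derivative with respect to $\ov z$. Their difference vanishes by Lemma~\ref{lem:fiber}~(1).
\end{remark}

\section{Theta-like decompositions}
\label{sec:decomposition}

Zwegers obtains $\muh$ by dividing an Appell-Lerch sum by a theta function, and we do the same. Let $v:=\frac1{4m}(1,0,\dots,0)^\T$, and put
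\[
\psi_l(\tau,z):=(2m)^{-g}\sum_{\nu\in(\Z/2m\Z)^g}\frac{\Ah_m(\tau,w,z)}{\theta_{m,l}(\tau,w)}\bigg|_{w=z+v+\frac\nu{2m}} .
\]
Here restriction means pullback. It is defined, since $v+\frac\nu{2m}\notin\Z^g$. Let $\Gamma_0$ be the group of elements of $\ker\rho_m$ whose matrix is congruent to the identity modulo $4m$, and let $N$ be its index in $\Mp_{2g}(\Z)$. With $\psi:=(\psi_l)_l$, define
\begin{equation}\label{eq:mu}
\muh_m=(\muh_{m,l})_l:=\frac1N\sum_{\gamma\in\Gamma_0\backslash\Mp_{2g}(\Z)}\check\rho_m(\gamma)^{-1}\,\psi|_{\frac12,-m}\gamma .
\end{equation}

\begin{proposition}\label{prop:mu}
The $\muh_{m,l}$ are well-defined $(0,g-1)$-forms, real-analytic outside a horizontal divisor, and elliptic of index $-m$. For $\gamma\in\Mp_{2g}(\Z)$ we have
\[
\muh_m|_{\frac12,-m}\gamma=\check\rho_m(\gamma)\,\muh_m,\qquad\text{and}\qquad\db\muh_m=\Theta_m .
\]
\end{proposition}

\begin{proof}
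The quotient $\Ah_m/\theta_{m,l}$ is elliptic of index $0$ in $w$ and of index $-m$ in $z$, and it is invariant of weight $\frac12$ under $\ker\rho_m$. The group $\Gamma_0$ preserves each locus $w-z=v+\frac\nu{2m}$ up to a lattice translation of $w$. Hence $\psi$ is elliptic and $\Gamma_0$-invariant. It follows that \eqref{eq:mu} is well-defined and has the stated transformation law. Its singularities lie on the zero sets of finitely many theta functions, none of which vanishes on a whole fiber.

Since $\theta_{m,l}(\tau,w+\frac\nu{2m})=e(\frac{l^\T\nu}{2m})\,\theta_{m,l}(\tau,w)$, the sum over $\nu$ selects the $l$-th term of \eqref{eq:shadow}. Thus $\db\psi=\Theta_m$, and Proposition~\ref{prop:Theta} yields $\db\muh_m=\Theta_m$.
\end{proof}

We next determine all possible shadows.

\begin{proposition}\label{prop:shadows}
Let $\alpha$ be a smooth $\Gamma^{\rm J}$-invariant $(0,g)$-form of weight $k$ and index $-m$ with $\db\alpha=\delta\alpha=0$. Then $\alpha=\sum_lh_l\,\Theta_{m,l}$ for a unique $(h_l)_l\in M_{k-\frac12,\rho_m}$.
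\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fiber}~(2) and \eqref{eq:vertical}, there are unique smooth functions $h_l$ of $\tau$ such that $\beta:=\alpha-\sum_lh_l\Theta_{m,l}$ has $\beta_\emptyset=0$. We have $\delta\beta=0$ and $\db\beta=-\sum_l\db h_l\wedge\Theta_{m,l}$. For $|I|=1$, equation \eqref{eq:leading} gives
\[
\db_z\beta_I=\pm\sum_l\frac{\partial h_l}{\partial\ov\tau_I}\,(\Theta_{m,l})_\emptyset .
\]
The right-hand side is annihilated by $\delta$, so it vanishes by Lemma~\ref{lem:fiber}~(2). Hence the $h_l$ are holomorphic and $\db\beta=0$. Now Proposition~\ref{prop:vanishing} shows that $\beta=0$. The transformation law of $(h_l)_l$ follows from its uniqueness and from Proposition~\ref{prop:Theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
If $(h_l)_l\in M_{k-\frac12,\rho_m}$, then $\sum_lh_l\muh_{m,l}$ is invariant by Proposition~\ref{prop:mu}, and its shadow is $\sum_lh_l\Theta_{m,l}$. This shadow is smooth and annihilated by $\delta$, and it vanishes only if all $h_l$ do. So the map is well-defined and injective. Given $\phi\in\JH{g-1}_{k,-m}$, apply Proposition~\ref{prop:shadows} to $\db\phi$. For the resulting $h_l$, the form $\phi-\sum_lh_l\muh_{m,l}$ is closed, which proves surjectivity.
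\end{proof}

\begin{corollary}\label{cor:dolbeault}
Let $H^p_{k,-m}$ be the $\db$-cohomology of the smooth $\Gamma^{\rm J}$-invariant forms of weight $k$ and index $-m$. Then $H^p_{k,-m}=0$ for $p<g$, and there are isomorphisms
\[
M_{k-\frac12,\rho_m}\xrightarrow{\ \sim\ }\JH{g-1}_{k,-m}/\Jc{g-1}_{k,-m}\xrightarrow[\ \sim\ ]{\db}H^g_{k,-m}.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:gauge}, every class of degree at most $g$ has a representative that is annihilated by $\delta$. The vanishing then follows from Proposition~\ref{prop:vanishing}, and the surjectivity of $\db$ from Propositions~\ref{prop:mu} and~\ref{prop:shadows}. If $\db\phi=\db\chi$ with $\chi$ smooth and invariant, then $\db\phi=0$ by Theorem~\ref{thm:structure}~(2). Hence $\db$ is injective.
\end{proof}

\begin{remark}\label{rem:rep}
Corollary~\ref{cor:dolbeault} interprets the theta-like decomposition in terms of the correspondence $\widetilde\pi\mapsto\widetilde\pi\otimes\pi_{\rm SW}^{\pm m}$ of~\cite{BS}, where $\pi_{\rm SW}^{\pm m}$ is the Schr\"odinger-Weil representation. In positive index, the vacuum vector of $\pi_{\rm SW}^m$ is realized by $\theta_{m,l}$ and is annihilated by the $\partial_{\ov z_j}$. It contributes to Dolbeault cohomology in degree $0$, and this is the classical theta decomposition. In negative index, the vacuum vector is realized by \eqref{eq:vertical} and is annihilated by the $\nabla_j$, so it contributes in degree $g$. Thus the representation attached to $\sum_lh_l\muh_{m,l}$ is $\widetilde\pi\otimes\pi_{\rm SW}^{-m}$, with $\widetilde\pi$ generated by $(h_l)_l$, and it is generated by the shadow. The forms $\muh_{m,l}$ express the fact that this entire cohomology group becomes exact on the complement of finitely many theta divisors.
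\end{remark}

\section{Mordell cocycles}
\label{sec:mordell}

We now take $m=1$ and specialize to torsion points in order to prove Theorem~\ref{thm:mordell}. Substituting $z=\tau a+\frac b2$ in \eqref{eq:Theta} gives
\[
e(-\tau[a])\,\Theta_{1,0}\big(\tau,\tau a+\tfrac b2\big)=\cE(\tau,\ov\tau).
\]
Since $a\notin\Z^g$, the $(0,g-1)$-form
\[
F(\tau):=2^{-g}\,e(-\tau[a])\sum_{\nu\in(\Z/2\Z)^g}\Ah_1\big(\tau,\tfrac\nu2,\tau a+\tfrac b2\big)
\]
is smooth on all of $\HH_g$. By \eqref{eq:shadow},
\begin{equation}\label{eq:exact}
\db F=\vartheta(\tau)\,\cE(\tau,\ov\tau).
\end{equation}
As for any specialization of a Jacobi form at torsion points (see \cite[Theorem~1.3]{EZ} and \cite{Zie}), a subgroup of finite index fixes $\vartheta$ and $\cE(\tau,\ov\tau)$ in weight $\frac12$, and $F$ in weight $1$. Let $\Gamma$ be any such subgroup. A holomorphic function on $\HH_g\times\HH_g^-$ that vanishes for $\sigma=\ov\tau$ is zero. Hence $\cE(\tau,\sigma)$ is closed in $\sigma$, and it is invariant under $\Gamma$ acting on both variables, with weight $\frac12$ in $\tau$. By Stokes's theorem, $c$ is a homogeneous cocycle of $\Gamma$.

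\begin{proof}[Proof of Theorem~\ref{thm:mordell}~(1)]
For $\sigma=-i\,\diag(t)$, the form $\cE$ becomes
\[
\Big(\int_{\R^g}e(\tau[u])\prod_jf_j(t_j,u_j)\,du\Big)\,dt_1\wedge\dots\wedge dt_g,
\]
where
\[
f_j(t,u):=\sum_{r\in\Z}e(-rb_j)\,(r+a_j+iu)\,e^{-2\pi t((r+a_j)^2+u^2)} .
\]
Since $a_j,b_j\notin\Z$, Poisson summation shows that $f_j(t,u)\ll(1+|u|)e^{-\varepsilon(t+1/t)}$ for some $\varepsilon>0$. We may therefore integrate over $t$ first. By Abel summation,
\[
\int_0^\infty f_j(t,u)\,dt=\frac1{2\pi}\sum_{r\in\Z}\frac{e(-rb_j)}{r+a_j-iu}=\frac{e\big((b_j-\frac12)(a_j-iu)\big)}{2\sin\pi(a_j-iu)} .
\]
The last equality is the Fourier expansion of $b\mapsto e(b(a_j-iu))$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mordell}~(2)]
The integral in \eqref{eq:E} is $\det(-i(\tau-\sigma))^{-\frac12}$ times a polynomial in $n$ and the entries of $(\tau-\sigma)^{-1}$. For $\gamma\in\Mp_{2g}(\R)$ we have
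\[
\gamma\tau-\sigma=J^{-\T}(\tau-\gamma^{-1}\sigma)(A^\T-C^\T\sigma).
\]
It follows that the integral of $\cE$ over any compact chain in $\HH_g^-$ lies in $\cO^\omega$.

To show that the class is not zero, we restrict it to an abelian subgroup. For each $j$, choose a hyperbolic element $\gamma_j\in\Gamma$ in the $j$-th factor of $\SL_2^g\subset\Sp_{2g}$. The $\gamma_j$ generate a group $\Z^g$, and $H^g(\Z^g,\cO^\omega)$ is the space of coinvariants of $\cO^\omega$. Up to sign, the restricted class is represented by the integral $f_0$ of $\cE$ over a product of $g$ arcs in the diagonal $(\HH_1^-)^g$, where the $j$-th arc joins a point to its image under $\gamma_j$. It suffices to find a $\Z^g$-invariant functional on $\cO^\omega$ that does not vanish at $f_0$.

After squaring the $\gamma_j$ and conjugating in each factor $\Mp_2(\R)$, we may assume that $\gamma_j$ acts by $\tau_j\mapsto\lambda_j\tau_j$, with $\lambda_j>1$ and factor of automorphy $\lambda_j^{1/4}$. For diagonal $\tau$ and $\sigma$, the terms of \eqref{eq:E} that are odd in some $u_j$ drop out, so
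\[
\cE=\bigwedge_jG_j(\sigma_j)\,\big(-i(\tau_j-\sigma_j)\big)^{-\frac12}\,d\sigma_j .
\]
Before the conjugation, $G_j$ is a non-zero multiple of $\sum_r(r+a_j)\,e(-rb_j-(r+a_j)^2\sigma_j)$. This series is not zero, as one sees from its lowest term. Conjugation preserves the displayed shape and replaces $G_j$ by a translate of weight $\frac32$. Invariance gives $\lambda_j^{3/4}G_j(\lambda_j\sigma)=G_j(\sigma)$. So $t^{3/4}G_j(-it)$ is a non-zero function on $\R_{>0}/\lambda_j^\Z$, and it has a non-zero Fourier coefficient. In other words, there is an $s_j\in\frac14+\frac{2\pi i}{\log\lambda_j}\Z$ with
\[
C_j:=\int_1^{\lambda_j}G_j(-it)\,t^{s_j-\frac12}\,dt\neq0 .
\]
Define
\[
L(f):=\int_{\R_{>0}^g}f\big(i\,\diag(y_1,\dots,y_g)\big)\prod_jy_j^{s_j-1}\,dy_j .
\]
Inverting any subset of the variables shows that $f(i\,\diag(y))\ll\prod_j(1+y_j)^{-\frac12}$ for $f\in\cO^\omega$. Hence $L$ converges on $\cO^\omega$. It is $\Z^g$-invariant, because $\lambda_j^{s_j}=\lambda_j^{1/4}$. We take the arcs $\sigma_j=-it$ with $1\leq t\leq\lambda_j$, and we use $\int_0^\infty(y+t)^{-\frac12}y^{s-1}dy=t^{s-\frac12}B(s,\frac12-s)$, where $B$ is the beta function. This gives
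\[
L(f_0)=(-i)^g\prod_jC_j\,B\big(s_j,\tfrac12-s_j\big)\neq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mordell}~(3)]
Multiplication by $\vartheta$ identifies $\vartheta^{-1}\cO$ with the module $\cO_1$ of holomorphic functions in weight $1$. Consider the following three resolutions of $\cO_1$ by $\Gamma$-modules:
\begin{enumerate}[(i)]
\item the forms in $d\sigma$ with coefficients holomorphic on $\HH_g\times\HH_g^-$, with differential $d_\sigma$;
\item the Dolbeault complex of $\HH_g$;
\item the complex of all maps $\Gamma^{\bullet+1}\to\cO_1$.
\end{enumerate}
The first two are exact because the half spaces are convex. Setting $\sigma=\ov\tau$ is a morphism of resolutions from (i) to (ii). Integration over geodesic simplices is one from (i) to (iii). An invariant cocycle in any resolution defines a class in $H^\bullet(\Gamma,\cO_1)$, and morphisms of resolutions preserve this class. The invariant cocycle $\vartheta\cE$ in (i) has image $\vartheta c$ in (iii). By \eqref{eq:exact}, its image in (ii) is the coboundary of the invariant form $F$. Hence the class of $\vartheta c$ is zero.
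\end{proof}

\begin{remark}\label{rem:last}
If $g\leq2$, then the class of $c$ already vanishes in $H^g(\Gamma,\cO)$, because this group is zero. Indeed, $\Gamma\backslash\HH_1$ is Stein, and $\Gamma\backslash\HH_2$ is the union of the two Stein open sets on which Igusa's cusp forms $\chi_{10}$ and $\chi_{12}$, respectively, do not vanish. For $g\geq3$ we leave this question open.
\end{remark}

\end{document}
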